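# Sharp bounds on eigenstate thermalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** The eigenstate thermalization hypothesis (ETH) must fail for observables that involve too many particles. Sugimoto, Hamazaki, and Ueda conjectured that it survives for all $m$-body operators up to a nonzero fraction $m/N=\alpha_*$. For random-matrix eigenstates they proved a lower bound on $\alpha_*$, which is $0.189$ for spin-1/2 systems at infinite temperature, and they expected the upper bound $1/2$. Here we determine $\alpha_*$ exactly in this model at infinite temperature for spin, Bose, and Fermi systems. Below the threshold we obtain the exact decay rate of the ETH measure. Above it the ETH is violated maximally, because every eigenstate projector is exponentially close to an $m$-body operator. We also prove upper bounds for arbitrary Hamiltonians, including $\alpha_*\le0.379$ for spin-1/2 systems at infinite temperature. Finally, we show that for few-body Hamiltonians with a dense spectrum the conjecture is false unless the microcanonical width vanishes on the scale of the bandwidth per particle.

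---

Well-isolated atoms and ions have been observed to reach thermal equilibrium under their own dynamics [1]. The standard explanation is the ETH [2], according to which observables take thermal values in individual energy eigenstates and have negligible matrix elements between them. The projector onto an eigenstate is itself an observable, so the ETH can hold only for a restricted class of operators. How large that class is remains a basic question.

Early theorems treat typical observables [3], and later work treats observables supported on a subsystem, for which half the system is the natural limit [4]. Sugimoto, Hamazaki, and Ueda [5] considered arbitrary *sums* of $m$-body terms. They conjectured that a generic nonintegrable system satisfies the ETH for all of them when $m<\alpha_*N$, with $\alpha_*>0$. For a random-matrix model they bounded $\alpha_*$ from below by counting dimensions. They expected $\alpha_*\le1/2$, and posed as an open problem the sharper lower bound on the ETH measure that would limit $\alpha_*$ from above.

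A similar gap is known in quantum information. Linden and Wootters showed by counting that marginals of at least $0.189N$ qubits are needed to determine a generic pure state [6], while about $N/2$ suffice [7]. Counting also bounds from below the degree of operators that approximate a random state, which is used in circuit complexity [8]. In addition, the results of Ma, Tan, and Wright [9] imply that in a random state all squares $B^\dagger B$ of $t$-body operators are thermal for $t<0.189N$, although these are up to $0.378N$-body operators. One might therefore expect the counting bound to be loose.

In this Letter, we prove that it is exact at infinite temperature (Theorem 1). We then bound $\alpha_*$ from above without any randomness (Theorem 2) and identify a condition on the energy shell that the conjecture requires (Theorem 3).

*Test observables.—* We consider $N$ spins of local dimension $d$, or $N$ bosons or fermions on $V$ sites with $N/V\to n\in(0,\infty)$. For fermions we take $N\le V/2$; above half filling, one counts holes. The Hilbert space $\mathcal H$ has dimension $D=e^{Ns_\infty+o(N)}$.

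For spins, $\mathcal A_m$ is the complex span of the operators acting on at most $m$ sites. For particles, it is the span of the products of $m$ creation and $m$ annihilation operators. These spaces increase with $m$, contain $I$, and satisfy $\mathcal A_m\mathcal A_{m'}\subset\mathcal A_{m+m'}$. Their dimensions are $M_m=e^{N\Phi(\alpha)+o(N)}$ for $m=\lfloor\alpha N\rfloor$ [5]. We define $\alpha_c$ by

$$\Phi(\alpha_c)=s_\infty .\tag{1}$$

With $h_F(x)=-x\ln x-(1-x)\ln(1-x)$ and $h_B(x)=(1+x)\ln(1+x)-x\ln x$, these quantities are as follows.

| System | $s_\infty$ | $\Phi(\alpha)$ | $\alpha_c$ |
|---|---|---|---|
| Spin | $\ln d$ | $h_F(\alpha)+\alpha\ln(d^2-1)$ | $0.189$ for $d=2$ |
| Bose | $h_B(n)/n$ | $2h_B(n\alpha)/n$ | $0.294$ for $n=1$ |
| Fermi | $h_F(n)/n$ | $2h_F(n\alpha)/n$ | $0.220$ for $n=1/2$ |

In each case $\Phi$ increases strictly until it reaches $2s_\infty$, and $\alpha_c<1/2$. The spin formula applies for $\alpha\le1-d^{-2}$.

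Let $\{B_\ell\}$ be a Hermitian orthonormal basis of $\mathcal A_m$. The single-particle rotations, $\mathrm U(d)^{\times N}$ or $\mathrm U(V)$, preserve $\mathcal A_m$ and act irreducibly on $\mathcal H$. Schur's lemma thus gives

$$\sum_\ell B_\ell^2=\frac{M_m}{D}\,I .\tag{2}$$

*Measure of the ETH.—* We write $\|\cdot\|$, $\|\cdot\|_1$, and $\|\cdot\|_2$ for the operator, trace, and Hilbert–Schmidt norms. Following Ref. [5], we set

$$\|X\|_{(m)}=\sup\{|\mathrm{tr}(AX)|:\ A=A^\dagger\in\mathcal A_m,\ \|A\|\le1\},$$

$$\Lambda_m=\max_{a,b}\|X_{ab}\|_{(m)},\qquad X_{ab}=|E_a\rangle\langle E_b|-\delta_{ab}\,\rho_a .\tag{3}$$

Here $\rho_a$ is the microcanonical state associated with $E_a$, and the maximum runs over the eigenstates in a test window. Always $\Lambda_m\le2$. The threshold $\alpha_*$ is the supremum of those $\alpha$ for which $\Lambda_{\lfloor\alpha N\rfloor}\to0$. For random models the limit is taken in probability.

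*Exact threshold in the random-matrix model.—* The model of Ref. [5] splits $\mathcal H$ into orthogonal energy shells with projectors $\Pi_j$ and dimensions $D_j$. The eigenstates form an independent Haar-random basis in each shell, and $\rho_a=\Pi_j/D_j$ for the shell containing $a$. The shells are arbitrary, and may be spectral subspaces of a local Hamiltonian.

Let $K=e^{Ns+o(N)}$ be the smallest dimension of a tested shell. Infinite temperature means $s=s_\infty$. If there are $e^{o(N)}$ shells, all but a vanishing fraction of the eigenstates lie in shells of this size. Reference [5] proves that $\Lambda_m\to0$ when $\Phi(\alpha)<s$. Our main result is the converse at $s=s_\infty$, in a strong form.

**Theorem 1.** *Consider the random-matrix model for spins, bosons, or fermions, and let $m=\lfloor\alpha N\rfloor$.*

*(a) If $s=s_\infty$ and $0<\alpha\le\alpha_c$, then, in probability,*

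$$\frac1N\ln\Lambda_m\to-\frac{s_\infty-\Phi(\alpha)}2 .\tag{4}$$

*(b) If $\alpha_c<\alpha<1$, there is $c>0$ such that the following holds with probability at least $1-D^2e^{-N^2}$ for large $N$. For all eigenstates $a,b$ in shells of dimension at least $De^{-cN}$, there is $A_{ab}\in\mathcal A_m$ with*

$$\big\|A_{ab}-|E_a\rangle\langle E_b|\big\|\le e^{-cN}.\tag{5}$$

*In particular, $\Lambda_m\to2$ if such a shell is tested.*

*Hence $\alpha_*=\alpha_c$ at infinite temperature.*

The measure thus jumps from $0$ to its largest possible value, and it does so well before any single subsystem becomes nonthermal. Part (b) also covers an interval of finite temperatures. Together with the lower bound of Ref. [5], it shows that $\alpha_*\to\alpha_c$ as $s\to s_\infty$, whatever the shells are.

The same transition occurs in the marginal problem.

**Corollary 1.** *Let $\psi$ be Haar random in $\mathcal H$ and let $m=\lfloor\alpha N\rfloor$. With probability tending to one, the following holds for some $c>0$. If $\alpha<\alpha_c$, some state $\rho'$ with $\|D\rho'-I\|\le e^{-cN}$ has exactly the same $m$-body expectation values as $\psi$. If $\alpha>\alpha_c$, every state $\rho'$ with these expectation values satisfies $\langle\psi|\rho'|\psi\rangle\ge1-2e^{-cN}$.*

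The Linden–Wootters fraction is therefore the true one, up to an exponentially small infidelity.

The proofs are in the Supplementary Material. A natural candidate for $A_{aa}$ is the rescaled projection of $|E_a\rangle\langle E_a|$ onto $\mathcal A_m$, as in compressed sensing [10]. It has a large eigenvalue near $|E_a\rangle$, but also spurious ones that come from few-body excitations of $|E_a\rangle$ and, for spin 1/2, from its time reverse. We remove both kinds with filters that raise the degree by an arbitrarily small fraction of $N$. One filter adapts the polynomial approximation of the AND function [11], and the other randomizes a few particles. The remainder is a quadratic random matrix, which we control by the iteration method of Ref. [12].

At finite temperature, by contrast, the counting bound is not exact.

**Proposition 1.** *In the random-matrix model for spin 1/2 with $s>0$ and $\alpha<3/4$, we have $\Lambda_{\lfloor\alpha N\rfloor}\to0$ whenever*

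$$\Phi(\alpha)<s+\frac{2\alpha}{3-2\alpha}(\ln2-s).\tag{6}$$

This strictly improves the lower bound of Ref. [5] for every $0<s<\ln2$.

*Upper bounds for arbitrary Hamiltonians.—* The next theorem needs no assumption on the eigenstates.

**Theorem 2.** *Let the Hamiltonian be arbitrary.*

*(a) If $\rho_a$ is uniform on a subspace of dimension $K_a$, then for every $t$*

$$\|X_{aa}\|_{(2t)}\ge2\Big(1-\frac{D^2}{K_aM_t}\Big).\tag{7}$$

*(b) For any two distinct tested eigenstates,*

$$\Lambda_{\lceil N/2\rceil}\ge\frac13\Big(1-\frac12\|\rho_a-\rho_b\|_1\Big).\tag{8}$$

Part (b) gives the expected bound $\alpha_*\le1/2$ at any temperature, provided that $\|\rho_a-\rho_b\|_1$ stays bounded away from $2$ for some pair. Part (a) gives

$$\alpha_*\le2\,\Phi^{-1}(2s_\infty-s)\tag{9}$$

when $K_a=e^{Ns+o(N)}$ with $s>0$. At infinite temperature this is $2\alpha_c$, namely $0.379$ for spin 1/2 and about $0.44$ for fermions at half filling. For spin 1/2, the bound (9) is below $1/2$ whenever $s>\frac12\ln3$.

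Part (a) is a robust form of the quantum Hamming bound [13]. Stronger bounds are known for states whose marginals are *exactly* maximally mixed, and there are recent versions that allow a small error in each marginal [14]. Equation (7) instead exhibits one bounded observable with a nearly maximal deviation. Part (b) uses the known duality between distinguishability and coherence on complementary subsystems [15].

*Shell width for few-body Hamiltonians.—* For an actual Hamiltonian, Ref. [5] takes $\rho_a$ to be uniform over the levels with $|E-E_a|<\delta E$. Its numerical tests use $\delta E=0.2\,W/V$, where $W=E_{\max}-E_{\min}$. However, if $H$ is a few-body operator, then $\mathcal A_{\alpha N}$ contains polynomials in $H$ that resolve such a shell.

**Theorem 3.** *Let $H\in\mathcal A_q$ and $R=\lfloor m/2q\rfloor\ge2$. Suppose that two tested levels differ by an amount between $\delta E/3$ and $2\delta E/3$. Then*

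$$\Lambda_m\ge\frac18\min\Big\{1,\Big(\frac{R\,\delta E}{6W}\Big)^2\Big\}.\tag{10}$$

The hypothesis holds whenever the tested levels span more than $\delta E$ and their spacings are at most $\delta E/3$. This is far weaker than the exponentially small spacings of a nonintegrable system.

For fixed $q$ and $\delta E=\theta W/N$, Eq. (10) gives

$$\liminf_{N\to\infty}\Lambda_{\lfloor\alpha N\rfloor}\ge\tfrac18\min\{1,(\alpha\theta/12q)^2\}>0\qquad\text{for every }\alpha>0 .$$

Thus $\alpha_*=0$ for this width, and the conjecture has to be restated with $\delta E=o(W/N)$. The bound is about $10^{-7}$ for $q=2$, $\theta=0.2$, and $\alpha=0.1$, so it does not conflict with the finite-size data of Ref. [5].

Several problems remain open. We have not proved the restated conjecture for local Hamiltonians; Theorem 2 limits their threshold only from above. In the random-matrix model with $s<s_\infty$, we have bounds on $\alpha_*$ but not its value. Finally, the operators in Theorem 1 depend on the eigenstate and contain exponentially many terms, so the threshold for efficiently measurable observables may be larger.

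## End Matter

*Proof of Theorem 2.—* (a) Let $\{B_\ell\}$ be a Hermitian orthonormal basis of $\mathcal A_t$. By Eq. (2),

$$G=\sqrt{D/M_t}\,\sum_\ell B_\ell\otimes|\ell\rangle$$

is an isometry from $\mathcal H$ to $\mathcal H\otimes\mathbb C^{M_t}$. The vector $G|E_a\rangle$ has Schmidt rank at most $D$. Hence there is a projector $\Xi$ on $\mathbb C^{M_t}$ of rank at most $D$ such that $I\otimes\Xi$ fixes this vector. Set

$$A=G^\dagger(I\otimes\Xi)G=\frac D{M_t}\sum_{\ell,\ell'}\Xi_{\ell\ell'}B_\ell B_{\ell'}\in\mathcal A_{2t}.$$

Then $0\le A\le I$, $\langle E_a|A|E_a\rangle=1$, and $\mathrm{tr}A=(D/M_t)\,\mathrm{tr}\,\Xi\le D^2/M_t$. Since $\rho_a\le I/K_a$, testing with $2A-I$ gives Eq. (7).

(b) For particles, we embed $\mathcal H$ in $(\mathbb C^V)^{\otimes N}$ and let $\Sigma$ be the (anti)symmetrizing projector. If $B$ acts on $m$ tensor factors, then $\Sigma(B\otimes I)\Sigma$ lies in $\mathcal A_m$ and has norm at most $\|B\|$. So in all three systems, the reduction of $X$ to at most $m$ factors has trace norm at most $\|X\|_{(m)}$ if $X$ is Hermitian, and at most $2\|X\|_{(m)}$ in general.

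Let $\mathcal S$ consist of $m=\lceil N/2\rceil$ factors, and let $\tau_a,\tau_b$ be the reductions of the two eigenstates to the complement $\mathcal S^c$. Uhlmann's theorem and the Fuchs–van de Graaf inequality [16] give

$$\big\|\mathrm{tr}_{\mathcal S^c}|E_a\rangle\langle E_b|\big\|_1=\|\sqrt{\tau_a}\sqrt{\tau_b}\|_1\ge1-\tfrac12\|\tau_a-\tau_b\|_1 .$$

The left side is at most $2\Lambda_m$, and $\|\tau_a-\tau_b\|_1\le2\Lambda_m+\|\rho_a-\rho_b\|_1$. Equation (8) follows. ∎

*Proof of Theorem 3.—* For $y=\sin\vartheta$ with $|\vartheta|\le\pi/2$, define

$$\varphi(y)=\frac1R\sum_{i=1}^R\sin^2(i\vartheta)=\frac12-\frac{\sin(R\vartheta)\cos((R+1)\vartheta)}{2R\sin\vartheta}.$$

This is a polynomial in $y$ of degree $2R$, with $0\le\varphi\le1$ on $[-1,1]$ and $\varphi(0)=0$.

If $R|\vartheta|\le\pi/2$, then $|\sin i\vartheta|\ge2i|\vartheta|/\pi$ gives $\varphi\ge4R^2\vartheta^2/3\pi^2\ge R^2y^2/8$. Otherwise $R|\sin\vartheta|\ge R\sin(\pi/2R)\ge\sqrt2$, and so $\varphi\ge1/8$. Testing with $I-2\varphi((H-E_a)/W)\in\mathcal A_m$ therefore yields

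$$\|X_{aa}\|_{(m)}\ge\tfrac14\,\mathrm{tr}\big[\rho_a\min\{1,R^2(H-E_a)^2/W^2\}\big].$$

Let $E_a$ and $E_b$ be the two levels in the hypothesis. The open intervals of radius $\delta E/6$ around them are disjoint, and both lie in both shells. Choose the labels so that the interval around $E_a$ contains no more levels than the other. Then $\rho_a$ has weight at least $1/2$ on $|H-E_a|\ge\delta E/6$, which proves Eq. (10). ∎

*Proof of Proposition 1.—* An off-diagonal element within one shell reduces to diagonal ones through

$$|\psi\rangle\langle\phi|=\frac12\sum_{k=0}^3i^k\Big(|\chi_k\rangle\langle\chi_k|-\frac{\Pi_j}{D_j}\Big),\qquad\chi_k=\frac{\psi+i^k\phi}{\sqrt2},\tag{11}$$

because each $\chi_k$ is Haar distributed in the shell. It therefore suffices to treat $f=\|X_{ab}\|_{(m)}$ when $a=b$, or when $a$ and $b$ lie in different shells. Denote their shells by $j$ and $j'$.

Expand the test operator in Pauli strings $P$ of weight $|P|\le m$. Its coefficient vector has Euclidean norm at most one, so $f^2\le\sum_{|P|\le m}|\mathrm{tr}(PX_{ab})|^2$. The second moments of Haar vectors give

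$$\mathbb Ef^2\le\frac1{D_jD_{j'}}\sum_{|P|\le m}\mathrm{tr}(\Pi_jP\Pi_{j'}P).$$

The weights $\pi(P)=(\alpha/3)^{|P|}(1-\alpha)^{N-|P|}$ are at least $e^{-N\Phi(\alpha)}$ for $|P|\le m$. Moreover, $\sum_P\pi(P)PXP=\mathcal N_\lambda(X)$, where $\mathcal N_\lambda$ multiplies each Pauli string by $\lambda^{|P|}$ and $\lambda=1-4\alpha/3$.

Quantum hypercontractivity [17] states that, for Hermitian $X$,

$$D^{-1}\mathrm{tr}\big[(\mathcal N_{\sqrt\lambda}X)^2\big]\le\big(D^{-1}\mathrm{tr}|X|^{1+\lambda}\big)^{2/(1+\lambda)} .$$

With the Cauchy–Schwarz inequality, it gives $\mathrm{tr}[\Pi_j\mathcal N_\lambda(\Pi_{j'})]\le D(D_jD_{j'}/D^2)^{1/(1+\lambda)}$. Hence

$$\mathbb Ef^2\le e^{N\Phi(\alpha)}D^{-1}(D/K)^{2\lambda/(1+\lambda)} .$$

Since $2\lambda/(1+\lambda)=1-2\alpha/(3-2\alpha)$, this vanishes under condition (6).

The function $f$ is 2-Lipschitz in each Haar vector. By Lévy's lemma [18], it exceeds its mean by $\epsilon$ with probability at most $Ce^{-\epsilon^2K/C}$, for a universal constant $C$. A union bound over $O(D^2)$ terms completes the proof. ∎

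## Supplementary Material: Proof of Theorem 1 and Corollary 1

### Setting

Transposition and complex conjugation refer to the product or occupation basis. On $\mathcal H\otimes\mathcal H$, let $\Gamma$ denote transposition of the second factor. Write $|X\rangle\!\rangle=\sum_{\mu\nu}X_{\mu\nu}|\mu\rangle|\nu\rangle$, so that $(A\otimes\bar B)|X\rangle\!\rangle=|AXB^\dagger\rangle\!\rangle$. Let $\Omega=|I\rangle\!\rangle\langle\!\langle I|/D$.

An operator $J$ on $\mathcal H\otimes\mathcal H$ defines the linear map

$$\mathcal T_J(X)=D\,\mathrm{tr}_2[J(I\otimes X^T)] .\tag{S1}$$

In particular, $\mathcal T_\Omega$ is the identity map.

We say that $J$ has *degree* at most $m$ if it is a sum of tensor products whose first factors lie in $\mathcal A_m$. In that case $\mathcal T_J$ takes values in $\mathcal A_m$. Degrees add under multiplication. We call $J$ *invariant* if it commutes with $U\otimes\bar U$ for every single-particle rotation $U$. Finally, we put

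$$\sigma(J)=\max\{\|J\|,\ \|J^\Gamma\|,\ \|J\|_2/\sqrt D\}.\tag{S2}$$

The proof has four steps. Step 1 shows that $\sigma(J)$ controls $\mathcal T_J$ on random eigenstates. Step 2 constructs a low-degree $J$ for which $\sigma(J-\Omega)$ is small. Steps 3 and 4 draw the conclusions above and below the threshold.

### Step 1: Norm of $\mathcal T_J$ on random eigenstates.

**Lemma 1.** *Let $J$ be invariant, and let $a,b$ lie in shells of dimension at least $K$. For $p\ge1$,*

$$\big(\mathbb E\|\mathcal T_J(X_{ab})\|^p\big)^{1/p}\le8\,\frac DK\,\sigma(J)\,\big[\ln(6D^2)+p\big].\tag{S3}$$

*Consequently, for large $N$ and with probability at least $1-D^2e^{-N^2}$, all such pairs satisfy*

$$\|\mathcal T_J(X_{ab})\|\le N^3(D/K)\,\sigma(J).\tag{S4}$$

*Proof.* We use the following matrix Gaussian inequality [19]. For $d_1\times d_2$ matrices $C_\mu$ and independent standard Gaussians $g_\mu$,

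$$\mathbb P\Big(\Big\|\sum_\mu g_\mu C_\mu\Big\|>zv\Big)\le(d_1+d_2)e^{-z^2/2},\tag{S5}$$

where $v$ is the larger of the norms of the block row $\sum_\mu C_\mu\otimes\langle\mu|$ and the block column $\sum_\mu C_\mu\otimes|\mu\rangle$. The case of complex Gaussians follows from the real case by separating real and imaginary parts.

Write $J=\sum_{\mu\nu} J_{\mu\nu}\otimes|\mu\rangle\langle\nu|$ and $\sigma=\sigma(J)$. For independent standard complex Gaussian vectors $g,g'\in\mathcal H$,

$$\mathcal T_J(gg'^\dagger)=DZ,\qquad Z=\sum_\nu\bar g'_\nu G_\nu,\qquad G_\nu=\sum_\mu g_\mu J_{\mu\nu}.$$

The block row and the block column of the $G_\nu$ are Gaussian series in $g$. Their parameters $v$ are, respectively,

$$\max\{\|\mathrm{tr}_2JJ^\dagger\|^{1/2},\|J\|\}\qquad\text{and}\qquad\max\{\|J^\Gamma\|,\|\mathrm{tr}_2J^\dagger J\|^{1/2}\}.$$

By invariance and Schur's lemma, both partial traces equal $(\|J\|_2^2/D)I$. Both parameters are therefore at most $\sigma$.

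By Eq. (S5), this row and this column have norm at most $z\sigma$, except with probability $2(D+D^2)e^{-z^2/2}$. Conditioning on $g$ and applying Eq. (S5) to $g'$ gives

$$\mathbb P(\|Z\|>z^2\sigma)\le6D^2e^{-z^2/2}.$$

Thus $\|Z\|/2\sigma$ is stochastically dominated by $\ln(6D^2)$ plus a unit exponential variable. With $\Theta=D\sigma[\ln(6D^2)+p]$, we obtain

$$\big(\mathbb E\|\mathcal T_J(gg'^\dagger)\|^p\big)^{1/p}\le2\Theta .\tag{S6}$$

Projecting $g$ and $g'$ onto subspaces is a conditional expectation. By Jensen's inequality, Eq. (S6) therefore also holds for Gaussian vectors in any two shells. A Gaussian vector in shell $j$ is $g=\|g\|\psi$, where $\psi$ is Haar distributed and independent of $\|g\|$. We now distinguish three cases.

(i) *$a=b$.* Take $g,g'$ in the same shell $j$. Then

$$D_j\Big(\psi\psi^\dagger-\frac{\Pi_j}{D_j}\Big)=\mathbb E\big[gg^\dagger-g'g'^\dagger\,\big|\,\psi\big].$$

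Also $gg^\dagger-g'g'^\dagger=g_+g_-^\dagger+g_-g_+^\dagger$, where $g_\pm=(g\pm g')/\sqrt2$ are independent standard Gaussian vectors in the shell. Jensen's inequality and Eq. (S6) bound the left side of Eq. (S3) by $4\Theta/K$.

(ii) *$a\ne b$ in the same shell.* Equation (11) and case (i) give the bound $8\Theta/K$.

(iii) *Different shells.* With $g'=\|g'\|\phi$, we have $\mathbb E[gg'^\dagger|\psi,\phi]=\mathbb E\|g\|\,\mathbb E\|g'\|\,\psi\phi^\dagger$. Hölder's inequality gives $\mathbb E\|g\|\ge(\mathbb E\|g\|^2)^{3/2}/(\mathbb E\|g\|^4)^{1/2}\ge\sqrt{K/2}$, and likewise for $g'$. The bound is again $4\Theta/K$.

This proves Eq. (S3). Markov's inequality with $p=N^2$ and a union bound over the pairs give Eq. (S4). ∎

### Step 2: A low-degree approximation of $\Omega$.

**Lemma 2.** *Let $0<\beta<\alpha<1$ and $t=\lfloor\beta N\rfloor$. There is $c_0>0$ such that, for large $N$, some invariant $J$ of degree at most $\alpha N$ satisfies*

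$$\|J-\Omega\|\le e^{-c_0N},\qquad\|(J-\Omega)^\Gamma\|\le e^{-c_0N},\qquad\|J-\Omega\|_2\le D/\sqrt{M_t}.\tag{S7}$$

*Proof.* Call $S=\sum_iF_i\otimes\bar F_i$ *bistochastic* if $\sum_iF_iF_i^\dagger=\sum_iF_i^\dagger F_i=I$. For such $S$ and any $Y$,

$$\Omega S=\Omega,\qquad\|S\|\le1,\qquad\|(SY)^\Gamma\|\le\|Y^\Gamma\|.\tag{S8}$$

The first relation is immediate. For the other two, write

$$S=\sum_i(F_i\otimes I)(I\otimes\bar F_i),\qquad(SY)^\Gamma=\sum_i(F_i\otimes I)Y^\Gamma(I\otimes F_i^\dagger),$$

and use $\|\sum_iC_iYC_i'\|\le\|\sum_iC_iC_i^\dagger\|^{1/2}\,\|Y\|\,\|\sum_iC_i'^\dagger C_i'\|^{1/2}$.

We build $J$ from three invariant factors, one for each inequality in Eq. (S7).

**Projection.—** For a Hermitian orthonormal basis of $\mathcal A_t$, let

$$Q_t=\frac D{M_t}\sum_\ell B_\ell\otimes\bar B_\ell .$$

It has degree at most $t$ and is bistochastic by Eq. (2). Furthermore,

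$$\|Q_t\|_2=D/\sqrt{M_t},\qquad\mathcal T_{Q_t}=(D^2/M_t)\,\mathcal P_t,\tag{S9}$$

where $\mathcal P_t$ is the orthogonal projection onto $\mathcal A_t$.

**Randomizing $k$ particles.—** Let $\mathbf x,\mathbf y$ run over the product basis of $k$ tensor factors, and define $L_k=\sum F\otimes\bar F$ as follows.

For spins, the $F$ are the operators $[\binom Nkd^k]^{-1/2}|\mathbf x\rangle\langle\mathbf y|_{\mathcal S}$, where $\mathcal S$ runs over all sets of $k$ sites. For particles, they are

$$F=\sqrt{D^{(N-k)}/D}\;\Sigma\,(|\mathbf x\rangle\langle\mathbf y|\otimes I)\,\Sigma\in\mathcal A_k,$$

where $D^{(i)}$ is the dimension of the $i$-particle space. The partial trace of $\Sigma$ over $k$ factors is $D/D^{(N-k)}$ times the (anti)symmetrizer on the remaining factors. This shows that $L_k$ is bistochastic for particles, and the spin case is immediate. The degree of $L_k$ is at most $k$.

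We have $L_k^\Gamma=\sum F\otimes F^\dagger$, and $\sum_{\mathbf x,\mathbf y}|\mathbf x\rangle\langle\mathbf y|\otimes|\mathbf y\rangle\langle\mathbf x|$ is a swap operator, of norm one. Hence $\|L_k^\Gamma\|\le d^{-k}$ for spins and $\|L_k^\Gamma\|\le D^{(N-k)}/D$ for particles. The last ratio is at most $[N/(V+N-1)]^k$ for bosons. For fermions, since $V\ge2N$, it is at most $[N/(N+k)]^k$.

Fix $\kappa=(\alpha-\beta)/3$ and $k=\lfloor\kappa N\rfloor$. In all three cases there is $c_1>0$ such that, for large $N$,

$$\|L_k^\Gamma\|\le e^{-c_1N}.\tag{S10}$$

**Polynomial filter.—** The Hermitian operator $L_1$ has eigenvalues $1-x_w$ with $w=0,\dots,N$. For spins, $x_w=w/N$ on operator strings of weight $w$.

For particles, put $e_{xy}=a_x^\dagger a_y$ and $\zeta=N[V\pm(N-1)]$, with the upper sign for bosons. Then $L_1$ acts on $|X\rangle\!\rangle$ as $X\mapsto\zeta^{-1}\sum_{xy}e_{xy}Xe_{yx}$. Since $\sum_{xy}e_{xy}e_{yx}=\zeta$, the operator $2\zeta(1-L_1)$ is the Casimir operator $X\mapsto\sum_{xy}[e_{xy},[e_{yx},X]]$.

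By Pieri's rule [20], the operators on $\mathcal H$ decompose into one irreducible representation of $\mathrm U(V)$ for each $w=0,\dots,N$. Its highest weight $\varpi$ is $(w,0,\dots,0,-w)$ for bosons and $(1^w,0,\dots,0,(-1)^w)$ for fermions. The Casimir eigenvalue $\sum_i\varpi_i(\varpi_i+V+1-2i)$ then gives

$$x_w=\frac{w[V\pm(w-1)]}{N[V\pm(N-1)]}.$$

In all three systems, the spectral projector for $w=0$ is $\Omega$, and $\gamma w/N\le x_w\le1$ for a constant $\gamma\in(0,1]$.

Take integers $r,l\ge1$ with $\xi=\gamma l/N\le1/4$. With $T_r$ the Chebyshev polynomial, define

$$u(y)=\frac{T_r(y+\xi)}{T_r(1+\xi)}\prod_{w=1}^l\frac{y-1+x_w}{x_w}.\tag{S11}$$

Then $u(1)=1$, and $u(1-x_w)=0$ for $1\le w\le l$. For $w>l$ we have $|T_r(1-x_w+\xi)|\le1$. In addition,

$$\prod_{w\le l}x_w^{-1}\le\frac{(N/\gamma)^l}{l!}\le\Big(\frac e\xi\Big)^l,\qquad T_r(1+\xi)\ge\tfrac12\big(1+\sqrt{2\xi}\big)^r\ge\tfrac12e^{r\sqrt\xi}.$$

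It follows that

$$\eta:=\|u(L_1)-\Omega\|\le2\,(e/\xi)^l\,e^{-r\sqrt\xi}.\tag{S12}$$

Let $|u|$ be the sum of the absolute values of the coefficients of $u$. By the Chebyshev recurrence, the corresponding sum for $T_r(y+\xi)$ is at most $3^r$. Since $T_r(1+\xi)\ge1$, we obtain

$$|u|\le3^r(2e/\xi)^l .\tag{S13}$$

We choose $r=\lfloor\kappa'N\rfloor$ with $\kappa'=\min\{\kappa,c_1/5\}$. We then choose $l=\lfloor\kappa''N\rfloor$, with $0<\kappa''\le\min\{\kappa,1/4\}$ so small that

$$\kappa''\ln\frac{2e}{\gamma\kappa''}<\min\Big\{\frac{c_1}4,\ \frac{\kappa'\sqrt{\gamma\kappa''}}2\Big\}.$$

This is possible because the left side is $o(\sqrt{\kappa''})$. With these choices $\eta$ is exponentially small in $N$, and $|u|\le e^{c_1N/2}$ for large $N$.

**Combining the factors.—** Set

$$J=u(L_1)\,Q_t\,L_k .$$

It is invariant, and its degree is at most $r+l+t+k\le\alpha N$. By Eq. (S8), $J-\Omega=[u(L_1)-\Omega]\,Q_tL_k$. Therefore $\|J-\Omega\|\le\eta$ and $\|J-\Omega\|_2\le\eta\|Q_t\|_2\le D/\sqrt{M_t}$.

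Finally, expand $u$ in powers of $L_1$ and apply the last relation in Eq. (S8) to each factor $L_1$ and to $Q_t$. This gives

$$\|J^\Gamma\|\le|u|\,\|L_k^\Gamma\|\le e^{-c_1N/2}.$$

Since $\|\Omega^\Gamma\|=1/D$, all of Eq. (S7) follows. ∎

### Step 3: Above the threshold.

Let $\alpha_c<\beta<\alpha$, take $J$ from Lemma 2, and set $Y=J-\Omega$. Since $\Phi(\beta)>s_\infty$, the ratio $D/M_t$ is exponentially small. Hence $\sigma(Y)\le e^{-3cN}$ for some $0<c<s_\infty/4$ and large $N$. Define

$$A_{ab}=\mathcal T_J(X_{ab})=X_{ab}+\mathcal T_Y(X_{ab})\in\mathcal A_m .$$

Equation (S4) with $K=De^{-cN}$ gives, with the stated probability,

$$\big\|A_{ab}-|E_a\rangle\langle E_b|\big\|\le N^3e^{-2cN}+1/K\le e^{-cN}.$$

This is Eq. (5).

The Hermitian operator $A_{aa}+A_{aa}^\dagger-I$ is within $2e^{-cN}$ of $2|E_a\rangle\langle E_a|-I$. Testing with it gives

$$\Lambda_m\ge\frac{2-2/K-4e^{-cN}}{1+2e^{-cN}}\to2 .$$

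This proves Theorem 1(b).

For the second half of Corollary 1, take $\mathcal H$ itself as the only shell and $\psi=|E_a\rangle$. Any admissible $\rho'$ satisfies $\mathrm{tr}(A_{aa}\rho')=\langle\psi|A_{aa}|\psi\rangle$. Applying Eq. (5) to both sides gives $\langle\psi|\rho'|\psi\rangle\ge1-2e^{-cN}$.

### Step 4: Below the threshold.

Let $0<\alpha\le\alpha_c$ and $K=De^{-o(N)}$.

**Upper bound.—** This direction is the result of Ref. [5], and it also follows from Lemma 1. Equations (S8) and (S9) give $\sigma(Q_m)\le\max\{1,\sqrt{D/M_m}\}$. By Eq. (S4), with probability tending to one, all tested pairs satisfy

$$\|X_{ab}\|_{(m)}\le\|\mathcal P_mX_{ab}\|_1\le D\|\mathcal P_mX_{ab}\|\le N^3\frac{M_m}K\max\Big\{1,\sqrt{\frac D{M_m}}\Big\}.\tag{S14}$$

The right side equals $e^{-N[s_\infty-\Phi(\alpha)]/2+o(N)}$.

For a single shell and $\alpha<\alpha_c$, Eq. (S14) shows that $\rho'=\mathcal P_m(|\psi\rangle\langle\psi|)$ satisfies $\|D\rho'-I\|\le N^3\sqrt{M_m/D}$. This operator is Hermitian, has unit trace, and is positive for large $N$. By construction it has the same $m$-body expectation values as $\psi$. This proves the first half of Corollary 1.

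**Lower bound.—** Fix $0<\beta<\alpha$, take $J$ from Lemma 2, and set $Y=J-\Omega$. Choose one tested eigenstate $a$, in shell $j$, and put

$$X=X_{aa},\qquad A=\mathcal T_J(X),\qquad f=\|X\|_{(m)} .$$

The second moment of a Haar vector gives

$$\mathbb E[X\otimes X^T]=\frac{|\Pi_j\rangle\!\rangle\langle\!\langle\Pi_j|-\Pi_j\otimes\Pi_j^T/D_j}{D_j(D_j+1)},$$

whose trace norm is at most $2/K$. Since $\mathrm{tr}(XA)=\mathrm{tr}X^2+D\,\mathrm{tr}[Y(X\otimes X^T)]$, we find for large $N$

$$\mathrm{Re}\,\mathbb E\,\mathrm{tr}(XA)\ge1-\frac1K-\frac{2D}Ke^{-c_0N}\ge\frac12 .\tag{S15}$$

On the other hand, the Hermitian part of $A$ lies in $\mathcal A_m$, so $\mathrm{Re}\,\mathrm{tr}(XA)\le f\|A\|$. We have $\|A\|\le1+\|\mathcal T_Y(X)\|$, and $M_t\le D$ for large $N$. Equation (S3) with $p=2$ and Eq. (S7) thus give $\mathbb E\|A\|^2\le e^{o(N)}D/M_t$. The Cauchy–Schwarz inequality turns Eq. (S15) into

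$$\mathbb Ef^2\ge e^{-o(N)}M_t/D .\tag{S16}$$

The function $f$ is 2-Lipschitz in the eigenvector. The Poincaré inequality on the sphere [18] gives $\mathrm{Var}f\le4/(2D_j-1)\le e^{o(N)}/D$. This is exponentially smaller than the right side of Eq. (S16), because $\Phi(\beta)>0$. By Chebyshev's inequality, with probability tending to one,

$$\Lambda_m\ge f\ge\tfrac12(\mathbb Ef^2)^{1/2}\ge e^{-N[s_\infty-\Phi(\beta)]/2-o(N)}.$$

Since $\beta<\alpha$ is arbitrary and $\Phi$ is continuous, this matches Eq. (S14) and proves Theorem 1(a). ∎
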